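\documentclass[12pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\rKh}{\widetilde{Kh}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Xt}{X_{\mathrm{top}}}
\newcommand{\Xb}{X_{\mathrm{bot}}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\title{The reduced Khovanov homology of Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the bigraded reduced Khovanov homology of every Montesinos knot over $\Z$, and of every Montesinos link over $\Z/2$. The answer is governed by a Euclidean algorithm run on all the slopes simultaneously. For knots the homology has no torsion. We also classify the thin Montesinos links and obtain a polynomial time algorithm. The proof simplifies the type $D$ structure of each rational tangle before gluing.
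\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\rr=(r_1,\ldots,r_n)$ be a sequence of rational numbers. The Montesinos link $M(\rr)$ is the numerator closure of the sum of rational tangles $[r_1]+\cdots+[r_n]$. Here $[0]$ consists of two horizontal arcs, and $[1]$ is the crossing whose $0$-resolution is $[0]$. For example, $M(3)$ is the right-handed trefoil and $M(-\frac12,\frac13,\frac13)$ is the mirror of the torus knot $T(3,4)$. The pretzel links are those with $r_i=1/a_i$. Our problem is to find the Khovanov homology of $M(\rr)$ as a function of $\rr$.

Parts of the answer are known. Quasi-alternating links are thin \cite{MO}, so their homology is determined by the Jones polynomial and signature, and A. Issa classified the quasi-alternating Montesinos links \cite{Iss}. Not every thin Montesinos knot is quasi-alternating, as J. Greene showed \cite{Gre}. A. Manion computed the rational homology and the reduced integral homology of all {\em three}-strand pretzel links \cite{Man1,Man2}, and the unreduced integral homology of one three-strand family appears in \cite{Pre}. For longer pretzel knots, A. Anokhina, A. Morozov and A. Popolitov proposed formulas based on computer experiments \cite{AMP}. To our knowledge, the problem has remained open for general pretzel knots with four or more strands, and for general Montesinos knots of length three.

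There are also general methods. The multicurves of A. Kotelskiy, L. Watson and C. Zibrowius compute the homology of a union of two tangles once the curves of both are known \cite{KWZ1,KWZ2}. D. Bar-Natan's algorithm \cite{BN2} handles any one diagram, but it writes down a basis, which can be exponentially large. T. Kelom\"aki and D. Sch\"utz avoid this for closed $3$-braids \cite{KS}.

Our starting point is the idea of L. Roberts \cite{Rob} that a tangle should carry a type $D$ structure which can be simplified by cancellation before it is glued. Manion's computation in \cite{Man2} also proceeds by tangles. We use Bar-Natan's dotted cobordisms in place of Roberts' algebra of cleaved links, and we simplify each $[r_i]$ to a complex built from two {\em integer} tangles. A sum of integer tangles is an integer tangle, so the glued complex is built from $(2,d)$ torus links, and the gradings leave room for only one more differential. We find its rank by showing that most of it is unaffected when a full twist is removed from every tangle at once.

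More specifically, suppose $r\notin\frac12+\Z$. Write $r=m+f$ with $m\in\Z$ and $|f|<\frac12$, and put
$$
r'=\frac{f}{1-2|f|}.
$$
Define $\Z[t^{\pm1}]$-linear maps $\Phi$ and $\chi$ on $\Z[s^{\pm1},t^{\pm1}]$ by
\begin{align*}
\Phi(s^{\pm d})&=1+\big(1+(st)^{\pm1}\big)\big(t^{\pm1}+t^{\pm2}+\cdots+t^{\pm d}\big)\qquad(d\ge0),\\
\chi(G)&=\frac{(1-t+t^2)\,G(1,t)-t\,G(t,t)}{1-t}.
\end{align*}
Define Laurent polynomials $P_r(s,t)$ by
$$
P_0=1,\qquad P_{m+1/2}=s^m(1+st),\qquad P_r=s^m\,\Phi(P_{r'}).
$$
For a sequence put $P_\rr=\prod P_{r_i}$. If $\rr$ contains no half-integer, put $\rr'=(r_1',\ldots,r_n')$, $m=\sum m_i$ and $G=s^m\Phi(P_{\rr'})$. If it does contain one, put
$$
G=\prod_{r_i\in\frac12+\Z}P_{r_i}\prod_{r_i\notin\frac12+\Z}s^{m_i}P_{r_i'}(t,t)=(1+st)\sum_cE_c(t)s^c.
$$
We will see that in both cases there are Laurent polynomials $F_c(t)$, with non-negative coefficients, such that
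$$
P_\rr-G=s^{-1}(1+st)(1+st^2)\sum_cF_c(t)s^c.
$$
Now set $L(0,\ldots,0)=1$, and for any other sequence
\begin{equation}\label{eq:rec}
L(\rr)=(1+t^2)(1+t^3)\sum_{c>0}\frac{1-t^c}{1-t}\,F_c\ +\ R.
\end{equation}
If $\rr$ contains a half-integer, then $R=\chi\big((1+st)\sum_{c\ge0}E_cs^c\big)$. Otherwise
$$
R=\begin{cases}\chi(G)&m>0,\\ L(\rr')&m=0,\\ 0&m<0.\end{cases}
$$
Finally, let $U(\rr)=t^{-1}\big(L(\rr)-\chi(P_\rr)\big)$.

For $\rr=(-\frac12,\frac13,\frac13)$ we have $P_\rr=s^{-1}(1+st)(1+t+st^2)^2$ and $G=s^{-1}(1+st)t^2$. Thus $F_0=1+2t$, $F_1=t^2$ and $R=0$, so that
$$
L=t^2+t^4+t^5+t^7,\qquad U=t^3.
$$
These are the lower and upper diagonals in the homology of the mirror of $T(3,4)$.

The map $r\mapsto r'$ sends integers to $0$ and decreases all other denominators, so the recursion stops. Call $\rr$ {\em exceptional} if it stops at a sequence with two or more half-integers. The map also preserves the parity of the denominator, and a Montesinos link with $j\ge1$ even denominators has $j$ components. Hence no knot is exceptional.

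To fix the gradings we use the following {\em standard diagram}. Build $[r_i-\lfloor r_i\rfloor]$ from $[0]$ by attaching crossings $[1]$ on the right or below, beginning on the right. Then attach $\lfloor r_i\rfloor$ half twists on the right. Let $\nu$ be the total number of crossings attached below, and $\mu$ the number of crossings $[-1]$. Orient the link, and let $n_\pm$ count its positive and negative crossings. Let $t^{w_0}$ be the lowest power of $t$ in $P_\rr$. The basepoint is at the upper left end of $[r_1]$.

\begin{thm}\label{thm:main}
Let $\F$ be a field. Suppose that $\rr$ is not exceptional or that $\F$ has characteristic $2$. Then the Poincar\'e polynomial of $\rKh(M(\rr);\F)$, in the homological variable $h$ and the quantum variable $q$, is
$$
h^{\mu-n_-}\,q^{\mu-\nu+n_+-2n_-}\;t^{-w_0}\big(q\,U(\rr)+q^{-1}L(\rr)\big)\Big|_{t=hq^2}.
$$
If $\rr$ is not exceptional, and in particular if $M(\rr)$ is a knot, then $\rKh(M(\rr);\Z)$ is free with this Poincar\'e polynomial.
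\end{thm}

\begin{cor}\label{cor:time}
These groups can be computed in time polynomial in the size of the standard diagram.
\end{cor}

\begin{cor}\label{cor:thin}
Take the mirror, if necessary, so that $\sum r_i\le0$. With coefficients as in Theorem \ref{thm:main}, $M(\rr)$ is thin if and only if $\rr$ passes the following test, in which $\overline m=\sum\lfloor r_i+\frac12\rfloor$.
\begin{enumerate}
\item If $\rr=0$, or $\sum\lceil r_i\rceil\ge2$, or $\overline m>0$, then $\rr$ fails.
\item Otherwise, if $\overline m<0$ or $\rr$ contains a half-integer, then $\rr$ passes.
\item Otherwise, $\rr$ passes if and only if $\rr'$ does.
\end{enumerate}
\end{cor}

Over $\Z/2$ the unreduced homology is two shifted copies of the reduced homology \cite{Shu}, so it too is determined for all Montesinos links. We do not determine the unreduced homology over $\Z$, nor the homology of the exceptional links outside characteristic $2$.

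Section \ref{sec:algebra} contains the linear algebra. We simplify the rational tangles in section \ref{sec:tangles}, glue them in section \ref{sec:glue}, and prove the recursion in section \ref{sec:twist}. Section \ref{sec:examples} gives examples.

{\bf Note:} The map $N$ in section \ref{sec:algebra} was suggested by the description of vector bundles on a cuspidal cubic through its normalization \cite{BD}. Recognizing a module by its two homologies, as in Lemma \ref{lem:blocks}, is a standard device in stable homotopy theory \cite{AP}.

\section{The algebra from a sum of tangles}\label{sec:algebra}

Fix a field $\F$. All vector spaces are finite dimensional and are graded by a {\em degree} $d$ and a {\em weight} $w$. We write $V_d$ for the part of degree $d$. The Poincar\'e polynomial $[V]$ records the degree by $s$ and the weight by $t$, while $[V_d]$ records only the weight. Let $\sigma=(-1)^w$ and $\epsilon=(-1)^d$.

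\subsection{Systems}

\begin{defn}
A {\em system} is a space $V$ with an operator $\partial$ of bidegree $(1,1)$ and operators $\alpha,\beta$ of bidegree $(0,1)$, such that
\begin{equation}\label{eq:rels}
\partial^2=\beta^2=0,\qquad\alpha\partial+\partial\alpha=0,\qquad(\partial\beta)^2+(\beta\partial)^2=0.
\end{equation}
The {\em product} of two systems is their tensor product, with operators
$$
\partial\otimes1+\sigma\otimes\partial,\qquad\alpha\otimes1+\sigma\otimes\alpha,\qquad\beta\otimes1+\sigma\epsilon\otimes\beta.
$$
\end{defn}

\begin{prop}\label{prop:product}
The product of two systems is a system.
\end{prop}

The verification is in appendix \ref{sec:app}. The product is associative.

Let $N:V_{\le0}\to V_{\ge0}$ be $\partial+\alpha+\beta$ followed by the projection onto $V_{\ge0}$. We write $\rk N\in\Z[t^{\pm1}]$ for its rank, graded by weight in the source. For $d\ge0$ put $\tau_{\pm d}=1+\sum_{j=2}^dt^{\pm j}$, and define
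$$
U(V)=\sum_{d\le0}\tau_d[V_d]-\rk N,\qquad L(V)=\sum_{d\ge0}\tau_d[V_d]-t\rk N.
$$
The value $\chi(s^d)$ is $\tau_d$, $1-t$ or $-t\tau_d$ according as $d$ is positive, zero or negative. Therefore
\begin{equation}\label{eq:euler}
L(V)-tU(V)=\chi([V]).
\end{equation}
The only non-zero part of $N$ is $(v_{-1},v_0)\mapsto(\partial v_{-1}+(\alpha+\beta)v_0,\ \partial v_0)$. Thus
\begin{equation}\label{eq:rank}
\rk N=\rk\partial|_{V_{-1}}+\rk\partial|_{V_0}+\rk\theta,
\end{equation}
where
$$
\theta=\alpha+\beta:\ \ker\partial|_{V_0}\longrightarrow V_0/\partial V_{-1}.
$$

\subsection{Blocks}

Put $\eta=\partial\beta+\beta\partial$, which has bidegree $(1,2)$. By \eqref{eq:rels}, $\eta^2=0$ and $\partial\eta=\eta\partial=\partial\beta\partial$. So a system is a module over the self-injective algebra $\Lambda=\F[\partial,\eta]/(\partial^2,\eta^2)$. In a product, with subscripts denoting the two terms of each operator,
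\begin{equation}\label{eq:eta}
\eta=\eta\otimes1+\epsilon\otimes\eta+2\,\partial_1\beta_2.
\end{equation}

\begin{defn}
For $d\ge0$ the {\em block} $B_d$ has a basis $u_0,\ldots,u_d,u_1',\ldots,u_d'$, with $u_j$ in bidegree $(0,j)$ and $u_j'$ in bidegree $(1,j+1)$. The non-zero values of its operators are
$$
\partial u_j=u_j'\quad(j\ge1),\qquad\beta u_{j-1}=u_j\quad(j\text{ odd}),\qquad\beta u_{j-1}'=u_j'\quad(j\text{ even}).
$$
The block $B_{-d}$ is its dual: both gradings are negated and all arrows are reversed. The system $J$ has a basis $u,\partial u$, with $u$ in bidegree $(0,0)$ and $\alpha=\beta=0$.
\end{defn}

For every $d\in\Z$ we have $[B_d]=\Phi(s^d)$. The arrows of $\beta$ pair off all basis vectors of $B_d$ but one, which we call the {\em end}. It is $u_{|d|}$ for $d$ even and $u_{|d|}'$ for $d$ odd, so $\epsilon=(-1)^d$ on it. For $d\ge0$ we have $\eta u_{j-1}=u_j'$. It follows, for all $d$, that $H(B_d,\partial)$ and $H(B_d,\eta)$ are one dimensional, in bidegrees $(0,0)$ and $(0,d)$ respectively.

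\begin{lemma}\label{lem:blocks}
Let $D=d_1+\cdots+d_n$. As a $\Lambda$-module, $B_{d_1}\otimes\cdots\otimes B_{d_n}$ is the sum of $B_D$ and a free module. If one factor $J$ is inserted anywhere, the product is the sum of a free module and a copy of $J$ with weights raised by $D$.
\end{lemma}

\pf After free summands are split off, $\partial\eta$ acts by zero. What remains is a representation of a union of quivers of type $A$. By Gabriel's theorem it is a sum of strings, each in at most two adjacent degrees, whose arrows alternate between $\partial$ and $\eta$. A string of odd dimension is a shifted block. For a string of even dimension, one of the two homologies vanishes and the other has dimension two. If it is $\partial$-acyclic of dimension $2\ell$, its two $\eta$-homology classes differ in bidegree by $(1,2-\ell)$.

The $\partial$-homology of a product is given by the K\"unneth formula. For $\eta$, filter a product by the value of $w-2d$ on its first factor. The last term of \eqref{eq:eta} lowers this value and the other two preserve it. So there is a spectral sequence from the tensor product of the $\eta$-homologies. For our products this page is either one class, or two classes differing by $(1,1)$, and it collapses. Comparing with the list of strings proves both statements. $\Diamond$

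\begin{lemma}\label{lem:add}
Let $V$ be a system whose $\partial$-homology in degree $0$ has dimension at most one. Suppose that, as a $\Lambda$-module, $V$ is a sum of modules of the three kinds below, up to shifts in weight. Then $\theta$ respects this decomposition, and $U(V)$ and $L(V)$ are the sums of the following contributions.
\begin{enumerate}
\item A free module on a generator $g$ of bidegree $(c-1,0)$. It contributes $(1+t^2)(1+t^3)(1-t^c)/(1-t)$ to $L$ if $c\ge0$, and $0$ otherwise. The kernel of $\theta$ is spanned by $\partial\eta g$ if $c=-1$, and the cokernel by $g$ if $c=1$. In all other cases they vanish.
\item A module in at most two adjacent degrees, with no $\partial$-homology in degree $0$. If its degrees are $\ge0$, the source of $\theta$ and the contribution to $U$ vanish. If they are $\le0$, the target of $\theta$ and the contribution to $L$ vanish.
\item A block $B_D$. Both $[\ker\theta]$ and the contribution to $U$ equal $\tau_D$ if $D\le0$, and $0$ otherwise. Both $[\operatorname{coker}\theta]$ and the contribution to $L$ equal $\tau_D$ if $D\ge0$, and $0$ otherwise. The classes of weight $0$ are represented by $u_0$.
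\end{enumerate}
The contributions of each summand satisfy \eqref{eq:euler}.
\end{lemma}

\pf We have $\theta(\partial g)=\eta g$ modulo boundaries, and $\partial\theta(z)=\eta z$ for every cycle $z$. Two maps with these properties differ by an endomorphism of the degree $0$ homology which raises the weight, and this must be zero. Hence $\theta$ is the direct sum of $\beta$ on a summand of the third kind and $\partial g\mapsto\eta g$ on the others.

We now apply \eqref{eq:rank} to each summand. On a free module with $c=0$, $\theta$ is the isomorphism $\partial g\mapsto\eta g$, so $N$ has rank three and both contributions vanish. For $c>0$ the map $\partial$ is injective in degrees $\le0$. So the contribution to $U$ vanishes, and \eqref{eq:euler} gives the stated contribution to $L$. For $c<0$, everything in degree $\ge0$ is a boundary. The same two observations handle the second kind.

On $B_D$ with $D>0$, the source of $\theta$ is spanned by $u_0$, the target is spanned by $u_0,\ldots,u_D$, and $\theta u_0=u_1$. This gives the third statement for $D>0$. The case $D<0$ is dual, and $\theta=0$ on $B_0$. $\Diamond$

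\section{Rational tangles and cancellation}\label{sec:tangles}

We use Bar-Natan's complexes of dotted cobordisms, in which two dots on a component give zero. They can be glued in the plane, and gluing respects homotopy equivalence \cite{BN1}. Until further notice a $0$-resolution has bigrading $(0,0)$ and a $1$-resolution has bigrading $(1,1)$.

Let $I=[0]$, let $E$ be the pair of vertical arcs, and let $S:I\to E$ be the saddle. Writing $X$ for a dot, put
\begin{align*}
y&=\Xb-\Xt,&z&=\Xb+\Xt&&\text{on }I,\\
x&=X_{\mathrm{left}}-X_{\mathrm{right}},&z&=X_{\mathrm{left}}+X_{\mathrm{right}}&&\text{on }E.
\end{align*}
The two opposite saddles compose to $z$, and they annihilate $x$ and $y$.

Once closed circles are replaced by their labels $1$ and $X$, the complex of a four-ended tangle is a type $D$ structure over the endomorphism algebra of $I\oplus E$. We use the following cancellation rule \cite{Rob,BN2}. If a structure coefficient $a_{12}$ is invertible, then deleting generators $1$ and $2$, and replacing $a_{ij}$ by $a_{ij}-a_{i2}a_{12}^{-1}a_{1j}$, preserves the homotopy type.

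\subsection{Zigzags}

\begin{defn}
A {\em zigzag} is a complex whose generators are copies of $I$ and $E$, and whose arrows form a path when their directions are ignored. Each arrow is, up to sign, either a {\em saddle arrow} ($S$ or $z$) or a {\em difference arrow} ($x$ or $y$). Each generator meets at most one arrow of each kind.
\end{defn}

Since the graph is a tree, the signs can be changed at will by rescaling the generators. The next lemma is a form of B. Thompson's computation \cite{Tho}; see also \cite{KWZ1,ILM}.

\begin{lemma}\label{lem:twist}
Suppose the complex of a tangle is equivalent to a zigzag. Attaching a crossing $[1]$ changes the zigzag as follows.
\begin{enumerate}
\item Below: add an arrow $S$ from a new generator $I_E$ to each $E$. Relabel the old $y$ arrows by $z$. Relabel the old saddle arrows by $y$, moving their endpoints from $E$ to $I_E$. Each old $I$ is shifted by $(0,-1)$.
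\item On the right: add an arrow $S$ from each $I$ to a new generator $E_I$. Relabel the old $x$ arrows by $z$. Relabel the old saddle arrows by $x$, moving their endpoints from $I$ to $E_I$. Each old $I$ keeps its bigrading.
\end{enumerate}
\end{lemma}

\pf Attach the crossing below. Each $E$ becomes $I_E\to E$. Each $I$ becomes $I\sqcup O\to I$, where the circle $O$ merges with the bottom arc. Split $I\sqcup O$ using the labels $1$ and $\kappa=X_O-\Xb$. The merge is the identity on the first summand and zero on the second. Cancel these identities. A zigzag has no arrow from an $E$ to an $I$, so no surviving generator maps to a canceled target, and no new arrows appear.

The old arrows $y=X_O-\Xt$ and $z=X_O+\Xt$ act on $\kappa$ with $\kappa$-components $-z$ and $-y$. An old arrow $S$ merges $O$ with the top arc, so it maps $\kappa$ to $I_E$ by $-y$. An old arrow $x$ acts as zero on $I_E$. An old arrow $z:E\to E'$ acts on $I_E$ as $2\Xt=z-y$. The change of basis given by the reverse saddle $E\to I_{E'}$ removes $z$ from both $E\to E'$ and $I_E\to I_{E'}$. It changes nothing else, because saddles annihilate $x$ and $E'$ has no second old saddle arrow.

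This proves the first rule. Reflection in a diagonal, followed by taking the mirror, exchanges $I$ with $E$ and $x$ with $\pm y$, and reverses the arrows. It turns the first rule into the second. $\Diamond$

The two operations take $[\rho]$ to $[\rho/(\rho+1)]$ and $[\rho+1]$. Starting from $Z(0)=I$ and $Z(1)=(I\to E)$, they produce a zigzag $Z(\rho)$ for each rational $\rho\ge0$. The zigzag $Z(p/q)$ has $q$ copies of $I$ and $p$ copies of $E$, and its lowest homological degree is $0$. By the symmetry of the rules, $Z(1/\rho)$ is $Z(\rho)$ with $I$ and $E$ exchanged and the arrows reversed.

\subsection{The system of a rational tangle}

\begin{defn}
Let $r=e+f$ with $e\in\Z$ and $0\le f<1$. The system $V(r)$ has the generators of $Z(f/(1-f))$ as a basis. Each $I$ has degree $e$, each $E$ has degree $e+1$, and the weight is the homological degree. The $S$ arrows define $\partial$, the $z$ arrows define $\alpha$, and the difference arrows define $\beta$. We put $V(\rr)=V(r_1)\otimes\cdots\otimes V(r_n)$.
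\end{defn}

The relations \eqref{eq:rels} hold because the two kinds of arrows alternate and at most two degrees occur. The system $V(r+1)$ is $V(r)$ with degrees raised by one, and $V(-r)$ is dual to $V(r)$ up to a shift in weight. Shifting one factor of $V(\rr)$ only changes the signs of arrows in later factors, so it just shifts $V(\rr)$ up to isomorphism.

\begin{lemma}\label{lem:subst}
Let $r=m+f$ with $m\in\Z$ and $|f|<\frac12$. Up to a shift in weight, and a shift by $m$ in degree, $V(r)$ is obtained from $V(r')$ as follows.
\begin{enumerate}
\item Replace each generator of bidegree $(d,w)$ by $B_d$, with weights raised by $w$.
\item Replace each arrow of $\partial$ or $\alpha$ by an arrow of $\alpha$ between the vectors $u_0$ of the two blocks.
\item Replace each arrow of $\beta$ by an arrow of $\beta$ between the ends of the two blocks.
\end{enumerate}
\end{lemma}

\pf By duality we may assume $f\ge0$, so that $r'\ge0$. We claim that $Z(r')$ is obtained from $V(r')$ by replacing each generator of degree $d$ with the chain
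$$
I\xrightarrow{S}E_1\xrightarrow{x}E_2\xrightarrow{z}E_3\xrightarrow{x}\cdots\longrightarrow E_d.
$$
Here an arrow of $\partial$ or $\alpha$ becomes $y$ between the first terms of two chains. An arrow of $\beta$ joins their last terms, and is $z$ for $d$ even and $x$ for $d$ odd. For $r'<1$ the claim is the first rule of Lemma \ref{lem:twist}, and the second rule carries it from $r'$ to $r'+1$.

Since $f/(1-f)=r'/(r'+1)$, we obtain $V(f)$ by applying the first rule to $Z(r')$. This turns each chain into $B_d$, with $u_0=I$, $u_j=I_{E_j}$ and $u_j'=E_j$. It changes the connecting arrows as stated. $\Diamond$

Since $V(\frac12)=J$, induction shows that $[V(r)]$ is $P_r$ times a power of $t$. From now on we shift the weights so that $[V(r)]=P_r$.

\section{The complex for a Montesinos link}\label{sec:glue}

Let $\gamma$ be a sum of crossings $[\pm1]$ with total $d$, and let $C(\gamma)$ be the reduced complex of its closure. The resolution in which every crossing becomes $I$ has two circles, and the marked one is labeled $X$. Labeling the other by $1$ or by $X$ gives generators $\mathbf1$ and $\psi$. Shift the complex so that they lie in bigradings $(0,1)$ and $(0,-1)$.

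The closure is the torus link $T(2,d)$, whose homology is well known \cite{Kho}. It is $\tau_d$ on the diagonal $q-2h=1$ if $d\le0$, together with $\tau_d$ on the diagonal $q-2h=-1$ if $d\ge0$. Here $t$ records the homological degree.

Every edge leaving our resolution is a merge, and every edge entering it splits the marked circle. So $\psi$ is a cycle, namely Plamenevskaya's \cite{Pla}, and the coefficient of $\mathbf1$ vanishes on boundaries. When there is a homology class of bigrading $(0,1)$ on which this coefficient is $1$, we call it $\phi$.

At any position between crossings we have the chain maps $y=\Xb-\Xt$ and $z=\Xb+\Xt$. There is also a chain map $\iota:[0]\to[1]$, given by $y$ into the term $I$.

\begin{lemma}\label{lem:maps}
The class $\phi$ exists for $d=-1,0$, and $\psi$ is non-zero in homology for $d=0,1$. When $d=0$, at a position with $k$ crossings to its left, $y\phi=\psi$ and $z\phi=(-1)^k\psi$. When $\iota$ changes $d$ from $-1$ to $0$, or from $0$ to $1$, it sends $\phi$ to $\psi$.
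\end{lemma}

\pf Suppose $d=0$. Then $\gamma$ arises from $[0]$ by second Reidemeister moves. The equivalence for such a move is the identity into $I+I$, plus a map into $E+E$ which begins with a saddle \cite{BN1}. It therefore preserves $\psi$ and the coefficient of $\mathbf1$. It also commutes with dots at the far left. So at the far left $y\phi=z\phi=\psi$, as for $\gamma=[0]$.

The sum of the dots at two opposite ends of a crossing is null-homotopic, by the reverse saddle. Hence moving past a crossing fixes $y$ and negates $z$, up to homotopy. This proves the statements for $d=0$.

Let $\pi:[1]\to[0]$ be the projection. It preserves $\psi$ and the coefficient of $\mathbf1$, so $\phi$ exists for $d=-1$ and $\psi\ne0$ for $d=1$. Both $\pi\iota$ and $\iota\pi$ equal $y$. From $-1$ to $0$ we obtain $\iota\phi=\iota\pi\phi=\psi$. From $0$ to $1$, the class $\iota\phi$ is a multiple of $\psi$, and $\pi\iota\phi=\psi$ shows that the multiple is $1$. $\Diamond$

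\begin{prop}\label{prop:model}
For every $\rr$ and every field, the Poincar\'e polynomial of $\rKh(M(\rr))$ is given by the expression in Theorem \ref{thm:main}, with $U(V(\rr))$ and $L(V(\rr))$ in place of $U(\rr)$ and $L(\rr)$.
\end{prop}

\pf Write $r_i=e+f$ with $0\le f<1$. By the first rule of Lemma \ref{lem:twist}, $Z(f)$ consists of a copy of $[0]$ for each generator of $V(r_i)$ of degree $e$, and a copy of $[1]=(I_E\to E)$ for each generator of degree $e+1$. An arrow of $\partial$ acts by $\iota$, and an arrow of $\alpha$ acts by $y$. An arrow of $\beta$ acts by $z$ on $[0]$, and by $x$ on the term $E$ of $[1]$. This last map is homotopic, by the reverse saddle, to $z$ at the left of the crossing.

Attach the $e$ half twists and glue all the tangles. We obtain one complex $C(\gamma_v)$ for each basis vector $v=v_1\otimes\cdots\otimes v_n$ of $V(\rr)$, and the total of $\gamma_v$ is the degree of $v$. An arrow in the $i$th factor carries the Koszul sign $\sigma(v_1)\cdots\sigma(v_{i-1})$. By the gradings in Lemma \ref{lem:twist}, if $v$ has weight $w$ then $C(\gamma_v)$ is shifted by
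$$
\big(w-w_0+\mu,\ 2(w-w_0)+\mu-\nu\big).
$$
The orientation adds the usual shift $(-n_-,n_+-2n_-)$.

Now cancel inside each $C(\gamma_v)$ until only its homology remains. The new differential is a sum of terms, each using $\ell\ge1$ arrows of $V(\rr)$. The terms with $\ell=1$ are the induced maps on homology.

All generators lie on two adjacent diagonals, and the differential goes from the upper one to the lower. Omitting the common shift, an upper generator over $v$ has homological degree $w-j$ with $j\ge0$. A lower generator reached from it by $\ell$ arrows has homological degree $w+\ell+j'$ with $j'\ge0$. The difference must be $1$, so $\ell=1$ and $j=j'=0$.

The only terms left are those computed in Lemma \ref{lem:maps}. The sign $(-1)^k$ there is $\epsilon(v_1)\cdots\epsilon(v_{i-1})$, so the differential is exactly $N$. $\Diamond$

\section{Removing a full twist from every tangle}\label{sec:twist}

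Let $V=V(\rr)$. We show that $L(V)$ satisfies \eqref{eq:rec}, in two separate lemmas.

\begin{lemma}\label{lem:generic}
If $\rr$ contains no half-integer, then $L(V)$ satisfies \eqref{eq:rec} over every field, with $L(V(\rr'))$ in place of $L(\rr')$.
\end{lemma}

\pf Apply Lemma \ref{lem:subst} in every factor, choosing the signs so that the arrows inside the block replacing $v_i$ carry $\sigma(v_i)$. Use the Koszul rule for $\sigma$ to move all the $v_i$ to the front. Then
$$
V=\bigoplus_v\,v\otimes W_v,\qquad W_v=B_{d_1}\otimes\cdots\otimes B_{d_n}.
$$
Here $v=v_1\otimes\cdots\otimes v_n$ runs over the basis of $V'=V(\rr')$, and $d_i$ is the degree of $v_i$. The summand $W_v$ is shifted by $m$ in degree and by the weight of $v$ in weight. We call the weight of $v$ the {\em level}.

The {\em internal} arrows act by $\sigma(v)$ times the operators of $W_v$, and they include all of $\partial$. The {\em external} arrows come from arrows of $V'$ and raise the level by one. One from the $i$th factor carries the sign $\sigma(v_1)\cdots\sigma(v_{i-1})$, and acts on $W_v$ as follows.
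\begin{enumerate}
\item An arrow of $\partial$ or $\alpha$ in $V'$ acts on the $i$th block by keeping $u_0$ and killing the other basis vectors.
\item An arrow of $\beta$ in $V'$ acts by $\epsilon_1\cdots\epsilon_{i-1}p_i$. Here $\epsilon_j$ is $\epsilon$ on the $j$th block, and $p_i$ projects the $i$th block onto its end.
\end{enumerate}

By Lemma \ref{lem:blocks}, $W_v\cong B_D\oplus(\text{free})$, where $D$ is the degree of $v$. We choose this isomorphism to depend only on $(d_1,\ldots,d_n)$, and so that $u_0$ is $\partial$-homologous to $u_0\otimes\cdots\otimes u_0$. The shifted summands $B_D$ have total Poincar\'e polynomial $s^m\Phi(P_{\rr'})=G$. So $F_c$ counts the free summands generated in degree $c-1$.

Write $\theta=\theta_{\mathrm{int}}+\theta_{\mathrm{ext}}$. Lemma \ref{lem:add} gives the kernel $K=K^b\oplus K^f$ of $\theta_{\mathrm{int}}$, and a complement $C=C^b\oplus C^f$ to its image. The superscripts refer to the blocks $B_D$ and the free summands. Cancel $\theta_{\mathrm{int}}$. This leaves a map $\overline\theta:K\to C$ with
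$$
\rk\theta=\rk\theta_{\mathrm{int}}+\rk\overline\theta.
$$
Its kernel is the projection of $\ker\theta$ to $K$, and its image is $C\cap\im\theta$.

{\bf The free summands do not affect the rank.} The space $K^f$ is spanned by elements $\partial\beta_{\mathrm{int}}\partial g$. By \eqref{eq:rels}, both $\alpha$ and $\beta$ take $\partial\beta\partial g$ to a boundary, so $\partial\beta\partial g\in\ker\theta$. It differs from $\partial\beta_{\mathrm{int}}\partial g$ by terms of higher level. Descending induction on the level gives $K=K^b+\ker\overline\theta$.

Similarly, \eqref{eq:rels} shows that $\partial\beta\partial$ vanishes on $\im\theta$. It is injective on $C^f$, because its internal part is. Hence $C^f\cap\im\overline\theta=0$. Consequently $\overline\theta$ has the same rank as its component $K^b\to C^b$.

{\bf The case $m\ne0$.} The shifted blocks are of the second kind in Lemma \ref{lem:add}. If $m>0$ they lie in degrees $\ge0$ and $K^b=0$. If $m<0$ they lie in degrees $\le0$ and $C^b=0$. So $\overline\theta=0$, and adding the contributions in that lemma gives \eqref{eq:rec}.

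{\bf The case $m=0$.} We claim that the component $K^b\to C^b$ is the map $N$ of $V'$, extended by zero. The part of $K^b$ at level $w$ has weights $\le w$, and the part of $C^b$ at level $w$ has weights $\ge w$. The map $\overline\theta$ raises the weight by one. So a non-zero term uses exactly one external arrow, and goes from $u_0\in B_D$ with $D\le0$ to $u_0\in B_{D'}$ with $D'\ge0$.

An arrow of type (1) acts by a map commuting with $\partial$ and preserving $u_0\otimes\cdots\otimes u_0$. Apart from the Koszul sign, its coefficient is therefore $1$.

For an arrow of type (2), the two products of blocks are the same system $W$, and $D=D'=0$. Let $\omega\in W$ span the summand $B_0$, and let $\omega^*$ be its coordinate. Write $\langle A\rangle=\omega^*(A\omega)$ for an operator $A$. To recover the sign in the product of systems we must prove
\begin{equation}\label{eq:sign}
\langle\epsilon_1\cdots\epsilon_{i-1}p_i\rangle=(-1)^{d_1+\cdots+d_{i-1}}.
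\end{equation}
By Lemma \ref{lem:add}, $\omega$ is a cycle and $\beta\omega$ is a boundary. Likewise $\omega^*$ vanishes on boundaries and on $\beta$ of a cycle. Hence $\langle\beta\Gamma+\Gamma\beta\rangle=0$ for every operator $\Gamma$ which anticommutes with $\partial$.

On $B_d$ with $d\ge0$, choose scalars $c_1,\ldots,c_d$ and put
$$
gu_k=c_ku_{k-1},\qquad gu_k'=-c_ku_{k-1}',\qquad gu_0=gu_1'=0.
$$
Then $g$ anticommutes with $\partial$. The operator $\beta g+g\beta$ is $c_k$ on the pair $u_{k-1},u_k$ for $k$ odd, is $-c_k$ on the pair $u_{k-1}',u_k'$ for $k$ even, and is zero on the end. So it can be any diagonal operator $\Delta$ which is constant on each pair and zero on the end. Transposing gives the same conclusion for $d<0$.

Take such a $g$ on the $j$th block, and let $\Gamma=\sigma\otimes\cdots\otimes\sigma\otimes g\otimes1\otimes\cdots\otimes1$. It anticommutes with $\partial$ and with the terms of $\beta$ from the other blocks. Therefore
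$$
\langle\epsilon_1\cdots\epsilon_{j-1}\Delta\rangle=\langle\beta\Gamma+\Gamma\beta\rangle=0.
$$
With $\Delta=\epsilon_j-(-1)^{d_j}$, induction on $j$ gives $\langle\epsilon_1\cdots\epsilon_j\rangle=(-1)^{d_1+\cdots+d_j}$. With $j=i$ and $\Delta=1-p_i$, we obtain \eqref{eq:sign}. This proves the claim.

By \eqref{eq:rank} and Lemma \ref{lem:add}, $L(V)$ is now the contribution of the free summands plus
$$
\sum_{D\ge0}\tau_D[V'_D]-t\rk N_{V'}=L(V').\qquad\Diamond
$$

\begin{lemma}\label{lem:half}
Suppose $\rr$ contains a half-integer. If it contains only one, or if $\F$ has characteristic $2$, then $L(V)$ is given by \eqref{eq:rec}.
\end{lemma}

\pf It suffices to show that, as a $\Lambda$-module, $V$ is the sum of a free module and a module $V^\flat$ such that $[V^\flat]=G$ and $V^\flat$ is a sum of $\partial$-acyclic modules in two adjacent degrees. Indeed, the contributions in Lemma \ref{lem:add} depend only on Poincar\'e polynomials. The part $(1+st)E_cs^c$ of $G$ contributes its value under $\chi$ to $L$ if $c\ge0$, and nothing if $c<0$.

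Suppose there is one half-integer. Expand the other factors into blocks. The level filters $V$ by $\Lambda$-submodules. By Lemma \ref{lem:blocks}, each quotient is a sum of free modules and shifted copies of $J$. All these copies lie in the same two degrees, and together they have Poincar\'e polynomial $G$. Free modules are both projective and injective, so they split off from $V$. What remains is the required $V^\flat$.

In characteristic $2$ the product is symmetric and the last term of \eqref{eq:eta} vanishes. Up to a shift, write $V=J\otimes Y$. The map $y\mapsto u\otimes y$ commutes with $\eta$ and induces an isomorphism $\F[\partial]/(\partial^2)\otimes Y\cong V$ of $\Lambda$-modules. Each $\eta$-acyclic pair in $Y$ gives a free summand, and each class in $H(Y,\eta)$ gives a copy of $J$.

It remains to find $H(Y,\eta)$, which is the tensor product of the $\eta$-homologies of the factors. On a half-integer factor $\eta=0$. On any other factor, each block $B_d$ has a single class, in degree $m_i$ and with weight raised by $d$. These classes all have the same degree, so none cancel, and their Poincar\'e polynomial is $s^{m_i}P_{r_i'}(t,t)$. Hence $[V^\flat]=G$. $\Diamond$

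{\bf Proof of Theorem \ref{thm:main}:} For $\rr=0$ we have $V=\F$ and $L(V)=1$. Lemmas \ref{lem:generic} and \ref{lem:half} then give $L(V(\rr))=L(\rr)$ by induction, and \eqref{eq:euler} gives $U(V(\rr))=U(\rr)$. Proposition \ref{prop:model} proves the formula. If $\rr$ is not exceptional, the dimensions are the same over every field. By the universal coefficient theorem the integral homology is free. $\Diamond$

{\bf Proof of Corollary \ref{cor:time}:} Let $k$ be the number of crossings plus the number of tangles. For $0<f<1$, the diagrams of $[f]$ and $[1-f]$ have the same number of crossings. Hence each step $r\mapsto r'$ removes at least two crossings from a non-zero fractional part, and there are $O(k)$ steps. Every polynomial which occurs has exponents of size $O(k)$ and coefficients of size $2^{O(k)}$. $\Diamond$

{\bf Proof of Corollary \ref{cor:thin}:} Write $r_i=p_i/q_i$ with $q_i>0$. At $t=1$, the value of $\chi(P)$ is the derivative of $P(s,1)$ at $s=1$. So $L-U$ takes the value $q_1\cdots q_n\sum r_i\le0$ there. Reduced homology is never zero, so $U\ne0$, and the link is thin exactly when $L=0$.

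The top degree of $V(\rr)$ is $\sum\lceil r_i\rceil$. If it is at least $2$, then $L\ne0$. Otherwise $F_c=0$ for all $c>0$, and for $\rr\ne0$ we have $L=R$. A summand of the second kind in Lemma \ref{lem:add}, with degrees $\ge0$, has positive total degree and so contributes non-trivially to $L$. If $\rr$ contains a half-integer, then $\overline m$ is the top degree of $G$, so $R=0$ exactly when $\overline m\le0$. If it does not, then $\overline m=m$, and the three cases in the definition of $R$ complete the test. $\Diamond$

\section{Examples}\label{sec:examples}

{\bf Example 1:} Let $\rr=(\frac25,-\frac25,-\frac13)$. Then $\sum\lceil r_i\rceil=1$ and $\overline m=0$, so we pass to $\rr'=(2,-2,-1)$, for which $\overline m=-1$. The knot is thin. Up to mirroring it is $11n50$, Greene's example.

{\bf Example 2:} Consider the five-strand pretzel knot $\rr=(\frac13,\frac13,\frac13,-\frac13,-\frac13)$. Here $\rr'=(1,1,1,-1,-1)$ and $G=P_{1/3}=1+t+st^2$. Put $Q=s^{-1}(1+st)(1+st^2)$ and $a=t^{-2}+t^{-1}$. Then $P_{1/3}P_{-1/3}=1+aQ$, so $\sum F_cs^c=G\,(2a+a^2Q)$. Since $L(\rr')=1$, we find
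\begin{align*}
L&=1+(1+t^2)(1+t^3)\big(2(1+t)+(2t^{-1}+t)(1+t)^3\big),\\
U&=t^{-6}(1+t)^3(1+t^2)(1+t^3).
\end{align*}
The integral homology is free of rank $113+32$. The difference $113-32=81$ is the determinant.

{\bf Example 3:} Take the pretzel link with $\rr=(-\frac1{a_1},\ldots,-\frac1{a_k},\frac1{b_1},\ldots,\frac1{b_l})$, where all $a_i,b_j\ge2$, $k\ge2$ and $k\ge l\ge1$. The lowest degree of $V(\rr)$ is $-k$, so $U\ne0$ and the link is thin exactly when $L=0$. The test fails at once if $l\ge2$. If $l=1$, each step subtracts $2$ from all the parameters until one of them is $1$ or $2$. Inspecting that stage shows that the link is thin if and only if
$$
l=1\quad\text{and}\quad\big(\,b_1>\min a_i,\ \text{ or }\ b_1=\min a_i\text{ is odd}\,\big).
$$
For $k=2$ this recovers Manion's classification \cite{Man2}.

\appendix
\section{Proof that a product of systems is a system}\label{sec:app}

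We prove Proposition \ref{prop:product}. Write $\partial=\partial_1+\partial_2$, and similarly for $\alpha$ and $\beta$. Two operators with different subscripts, chosen from the $\partial_i$ and $\alpha_i$, anticommute. In addition,
$$
\beta_1\beta_2=-\beta_2\beta_1,\qquad\beta_1\partial_2=-\partial_2\beta_1,\qquad\partial_1\beta_2=\beta_2\partial_1.
$$
These give \eqref{eq:eta} and all the relations in \eqref{eq:rels} except the last.

For the last relation, expand $(\partial\beta)^2$ and $(\beta\partial)^2$, and move the letters with subscript $1$ to the left. The words with a single subscript cancel by the relation in that factor. A mixed word vanishes unless the letters with each subscript alternate. The table lists the remaining terms, sorted by their letters with subscript $2$.
$$
\begin{array}{c|c|c}
&(\partial\beta)^2&(\beta\partial)^2\\ \hline
\partial_2&-\beta_1\partial_1\beta_1\partial_2&\beta_1\partial_1\beta_1\partial_2\\
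\beta_2&\partial_1\beta_1\partial_1\beta_2&-\partial_1\beta_1\partial_1\beta_2\\
\partial_2\beta_2&(\beta_1\partial_1+\partial_1\beta_1-\partial_1\beta_1)\partial_2\beta_2&-\beta_1\partial_1\partial_2\beta_2\\
\beta_2\partial_2&\partial_1\beta_1\beta_2\partial_2&(\beta_1\partial_1-\beta_1\partial_1-\partial_1\beta_1)\beta_2\partial_2\\
\beta_2\partial_2\beta_2&\partial_1\beta_2\partial_2\beta_2&-\partial_1\beta_2\partial_2\beta_2\\
\partial_2\beta_2\partial_2&-\beta_1\partial_2\beta_2\partial_2&\beta_1\partial_2\beta_2\partial_2
\end{array}
$$
Each row sums to zero. $\Diamond$

\end{document}
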